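\documentclass[11pt]{article}
\usepackage{geometry}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\wt}{wt}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\Og}{\mathcal{O}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\Gm}{\mathbf{G}_m}
\newcommand{\V}{\mathsf{V}}
\newcommand{\F}{\mathsf{F}}
\newcommand{\bmu}{\boldsymbol{\mu}}

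\title{Exactness of Néron models and jumps of semiabelian varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We determine when the sequence which presents a semiabelian variety as an extension of an Abelian variety by a torus stays exact on Néron models. The base is a complete discrete valuation ring with algebraically closed residue field of characteristic $p$. For every semiabelian variety, we construct a complete obstruction in the Galois cohomology of Witt vectors, and we give the optimal bound on the failure of exactness in terms of the torus. For the Jacobian of a curve with a push-out singularity, Overkamp proved exactness when the normalization has index one. We show that it holds if and only if a regular model of the normalization is cohomologically flat. We also prove that all extensions by a given torus are exact over all tame extensions if and only if its $p$-adic cocharacter lattice is a permutation module for wild inertia. Finally, jumps need not be additive in such extensions, but they are always additive modulo the distribution relations at $p$.
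\end{abstract}

\tableofcontents

\section{Introduction}
Let $K$ be a complete discretely valued field whose residue field $k$ is algebraically closed of characteristic $p>0$. A semiabelian variety $B$ over $K$ is an extension
\begin{equation}\label{seq}
0\to T\to B\to A\to 0
\end{equation}
of an Abelian variety by a torus. The Néron lft-models of these groups form a complex
\begin{equation}\label{ner}
0\to\mathscr T\to\mathscr B\to\mathscr A\to 0 .
\end{equation}
We call (\ref{seq}) \emph{Néron exact} if (\ref{ner}) is exact for the fppf-topology. Following \cite{Ov}, we call it \emph{universally exact} if it is Néron exact over the extension $K(d)$ of degree $d$, for every $d$ prime to $p$.

These properties allow one to compute invariants of $B$ from those of $T$ and $A$. An important case is that of Edixhoven's jumps \cite{E,HN}. For a semiabelian variety $G$ of dimension $g$, let $\mathscr G(d)$ be its Néron lft-model over $\Og_{K(d)}$. The \emph{$d$-jumps} $j_{d,1}\le\dots\le j_{d,g}$ are the exponents of the elementary divisors of $\Lie\mathscr G\otimes\Og_{K(d)}\to\Lie\mathscr G(d)$. The \emph{jumps} are the limits of the $j_{d,i}/d$ along a cofinal tower of tame extensions, and they form a multiset $J(G)$. If (\ref{seq}) is universally exact, then $J(B)$ is the union of $J(T)$ and $J(A)$ (\cite{Ov}, Proposition 7.2).

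Néron exactness is known when $T$ is an induced torus (\cite{Chai}; see \cite{OV}, Section 2.1) or is tamely ramified \cite{Br}. Overkamp (\cite{Ov}, Theorem 6.6) proved it for $B=\Pic^0_{C/K}$, where $C$ arises from a smooth, proper, geometrically integral curve \emph{of index one} by contracting one separable closed point to a rational point. He later showed that it can fail for Jacobians \cite{OvII}; see also \cite{JRS} on Néron models of generalized Jacobians. For general $B$, Overkamp and Suzuki \cite{OS} proved Chai's conjecture, which says that the complex of Lie algebras of (\ref{ner}) has Euler characteristic zero. This does not decide whether the complex is exact.

The purpose of this paper is to give necessary and sufficient conditions, with no assumption on the ramification. Let $L/K$ be a finite Galois extension which splits $T$, with group $\Gamma$, and let $X$ be the cocharacter lattice of $T$. We attach to (\ref{seq}) a homomorphism
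$$\partial_B\colon M(A)\to H^1(\Gamma,X\otimes W(\Og_L))$$
from the Cartier module of $\mathscr A$ to a $W(k)$-module of finite length. We prove that \emph{the sequence is Néron exact if and only if $\partial_B=0$}. This can be tested on $\dim A$ explicit classes, and the image of $\partial_B$ computes the cohomology of the complex of Lie algebras (Theorem \ref{criterion}). We then find the largest possible length of $\coker(\Lie\mathscr B\to\Lie\mathscr A)$ for a given torus (Theorem \ref{bound}).

In two situations the criterion takes a simpler form. First, let $C$ be a curve with any number of components and push-out singularities, which has a closed point of degree prime to $p$. Let $\tilde{\mathscr C}$ be a regular model of its normalization. For $B=\Pic^0_{C/K}$ we obtain
$$\operatorname{length}\coker(\Lie\mathscr B\to\Lie\mathscr A)=\operatorname{length}H^1(\tilde{\mathscr C},\Og_{\tilde{\mathscr C}})_{\mathrm{tors}},$$
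so that \emph{Néron exactness is equivalent to cohomological flatness of $\tilde{\mathscr C}$} (Theorem \ref{curves}). This replaces the hypothesis on the index in Overkamp's theorem by the optimal one. Secondly, \emph{all extensions by $T$ are universally exact if and only if $X\otimes\Z_p$ is a permutation module for wild inertia} (Theorem \ref{tori}). Sufficiency is a mild extension of the known cases. Necessity is the substantial part, and it uses a theorem of Weiss \cite{We}.

In the last section we describe what remains of the additivity of jumps without exactness. For every sequence (\ref{seq}), the difference $J(B)-J(T)-J(A)$ is an integral combination of the relations $[x]-\sum_{py=x}[y]$ on $\R/\Z$ (Theorem \ref{jumps}). It can be non-zero, already for a curve with a push-out singularity whose normalization has genus one and index two. We neither use nor discuss the rationality of jumps, for which see \cite{HN,OV}.

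Our starting point is that formal curves in Néron models satisfy Galois descent, even along wild extensions, although Lie algebras do not. A related point of view is taken by Kappen \cite{Ka} and Chai--Kappen \cite{CK}, who also compare potentially ordinary Abelian varieties with tori. We fix the following notation:
\begin{tabbing}
$\Og_F,\m_F,\pi_F$: \hspace{0.1in}\= The integers, the maximal ideal, and a uniformizer of a finite extension $F/K$\\
$G_F$, $G(d)$:\> The base changes of $G$ to $F$ and to $K(d)$\\
$\Lambda_F$:\> The ring $\Og_F[\![x]\!][1/\pi_F]=F\otimes_K\Lambda_K$\\
$W(-)$:\> The $p$-typical Witt vectors, with operators $\F,\V$ and Teichmüller map $[-]$\\
$\ell(-)$:\> The length over $W(k)$; for $\Og_K$-modules this is the usual length\\
$X,L,\Gamma$:\> The cocharacter lattice of $T$, a finite Galois splitting field, and its group
\end{tabbing}

\section{Cartier modules of Néron models}
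We use the following standard facts of Cartier theory \cite{Zi}. Let $\mathcal F$ be a commutative formal Lie group over a $\Z_{(p)}$-algebra $R$. A \emph{curve} in $\mathcal F$ is an element of $\mathcal F(xR[\![x]\!])$. The $p$-typical curves form a direct summand $M(\mathcal F)$ of the group of curves, and the projector onto it commutes with homomorphisms and with base change. The group $M(\mathcal F)$ is a $W(R)$-module with operators $\F$ and $\V$, and $a\V\gamma=\V(\F(a)\gamma)$. The operator $\V$ is injective, $M(\mathcal F)$ is $\V$-adically complete, and the derivative at $x=0$ identifies $M(\mathcal F)/\V M(\mathcal F)$ with $\Lie\mathcal F$. For the multiplicative formal group one obtains $W(R)$.

If $G$ is a semiabelian variety over $K$, we write $M(G)$ for the module attached to the completion of $\mathscr G$ along its unit section. Likewise, $M(G_F)$ refers to the Néron lft-model of $G_F$. These are $W(k)$-modules through the canonical map $W(k)\to W(\Og_K)$. The operator $\V$ is semilinear for an automorphism of $W(k)$.

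\subsection{Galois descent}
\begin{lemma}\label{descent}
The group of curves in the completion of $\mathscr G$ is the kernel of the evaluation map $G(\Lambda_K)\to G(K)$ at $x=0$. Hence $M(G)$ is a functorial direct summand of $G(\Lambda_K)$, and the functor $M$ is left exact. For every finite Galois extension $L/K$, we have
$$M(G)=M(G_L)^{\Gal(L/K)}.$$
\end{lemma}
\begin{proof}
Since $\Og_K$ is excellent, the homomorphism $\Og_K\to\Og_K[\![x]\!]$ is regular. By Popescu's theorem (\cite{St}, Tag 07GC), $\Og_K[\![x]\!]$ is a filtered colimit of smooth $\Og_K$-algebras. As $\mathscr G$ is locally of finite presentation, the Néron mapping property gives $\mathscr G(\Og_K[\![x]\!])=G(\Lambda_K)$. This proves the first assertion, and the second follows. For the last one, note that $G(\Lambda_K)=G(\Lambda_L)^{\Gal(L/K)}$. The inclusion of curves is given by base change to $\Og_L$ followed by a homomorphism of formal groups. Like the Galois action, it therefore commutes with the projector onto $p$-typical curves.
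\end{proof}

\subsection{Galois cohomology of Witt vectors}
\begin{definition}
For a torus $T$, we have $M(T_L)=X\otimes W(\Og_L)$ with the diagonal action of $\Gamma$. Put
$$D(T):=H^1(\Gamma,X\otimes W(\Og_L)).$$
\end{definition}
The case $X=\Z$ was studied by Hesselholt \cite{He}, and its vanishing is a theorem of Hogadi and Pisolkar \cite{HP}. In our setting there is a short proof. A \emph{permutation lattice} is a free $\Z_p$-module of finite rank with a basis which is permuted by the group.

\begin{lemma}\label{h90}
We have $H^1(\Gamma,W(\Og_L))=0$, and $D(T)$ does not depend on $L$. If $X\otimes\Z_p$ is a permutation lattice for the wild inertia subgroup $P\subseteq\Gamma$, then $D(T)=0$.
\end{lemma}
\begin{proof}
The ring $\Lambda_K$ is a localization of a regular local ring, so $\Pic\Lambda_K=0$. The group $H^1(\Gamma,\Lambda_L^\times)$ embeds into $\Pic\Lambda_K$, and $W(\Og_L)$ is an equivariant summand of $\Lambda_L^\times$. This gives the first claim, and inflation--restriction gives the second. Since $P$ is the $p$-Sylow subgroup of $\Gamma$ and $W(\Og_L)$ is a $\Z_p$-module, $D(T)$ embeds into $H^1(P,X\otimes W(\Og_L))$. For a permutation lattice, this group vanishes by Shapiro's lemma and the first claim.
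\end{proof}

\begin{proposition}\label{finite}
The $W(k)$-module $D(T)$ has finite length.
\end{proposition}
\begin{proof}
We first show that $H^i(\Gamma,W(\Og_L))$ has finite length for all $i\ge1$. As $\Gamma$ is solvable, the Hochschild--Serre spectral sequence reduces this to groups of prime order, and we may assume that the order is $p$. By periodicity and Lemma \ref{h90}, it suffices to treat $W(\Og_K)/I$, where $I:=\operatorname{Tr}W(\Og_L)$.

Let $t\geq 1$ be the ramification break. By \cite{Se}, V, \S3, Lemma 4, we have $\operatorname{Tr}\m_L^t=\m_K^t$, and $\operatorname{Tr}\m_L^j\subseteq\m_K^{j+1}$ for $j<t$. For $b\in\m_L^j$, write $\operatorname{Tr}[b]=(c_0,c_1,\dots)$. Then $c_0=\operatorname{Tr}b$. For $i\geq1$, the component $c_i$ is a homogeneous polynomial of degree $p^i$ in the conjugates of $b$, so it lies in $\m_K^{p^{i-1}j}$. Taking $j=t$ and approximating $\V$-adically, we get $W(\m_K^t)\subseteq I$.

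Now let $1\le j<t$. Then $c_i\in\m_K^{j+1}$ for $i\ne1$. The conjugates of $b$ agree modulo $\m_L^{j+1}$, so $c_1\equiv b^p$ modulo $\m_L^{pj+1}$. Since $k$ is perfect, $c_1$ takes every value in $\m_K^j/\m_K^{j+1}$. The Witt components identify the group $W(\m_K^j)/W(\m_K^{j+1})$ with a product of copies of $\m_K^j/\m_K^{j+1}$. The traces of the sums $\sum_n\V^n[b_n]$ with $b_n\in\m_L^j$ therefore fill a submodule of colength one. Finally, $W(\Og_K)/W(\m_K)=W(k)$ and $p\in I$. Altogether $\ell(W(\Og_K)/I)\le t$.

For general $X$, we may replace $\Gamma$ by its $p$-Sylow subgroup. Then $X/pX$ is an iterated extension of trivial modules $\Z/p\Z$. By the first part, the hypercohomology group
$$H^1\big(\Gamma,(X/pX)\otimes^{\mathbf L}_{\Z}W(\Og_L)\big)$$
has finite length. It contains $D(T)/pD(T)$. Since $|\Gamma|$ kills $D(T)$, the claim follows.
\end{proof}

\section{The obstruction to exactness}
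In (\ref{seq}), we now allow $A$ to be any semiabelian variety; $T$ is always a torus.

\subsection{The criterion}
Since $T_L$ is split and $\Pic\Lambda_L=0$, the map $B(\Lambda_L)\to A(\Lambda_L)$ is surjective. By Lemma \ref{descent}, the sequence
$$0\to X\otimes W(\Og_L)\to M(B_L)\to M(A_L)\to0$$
is exact, and its cohomology sequence reads
$$0\to M(T)\to M(B)\to M(A)\xrightarrow{\ \partial_B\ }D(T).$$
Explicitly, $\partial_B(\gamma)$ is the class of $\sigma\mapsto\sigma\beta-\beta$, for any lift $\beta\in M(B_L)$ of $\gamma$. The map $\partial_B$ is $W(\Og_K)$-linear and commutes with $\F$ and $\V$. We put
$$N(B):=\operatorname{im}\partial_B,\qquad \delta(B):=\ell\big(\coker(\Lie\mathscr B\to\Lie\mathscr A)\big).$$

\begin{theorem}\label{criterion}
The cohomology groups of the complex
$$0\to\Lie\mathscr T\to\Lie\mathscr B\to\Lie\mathscr A\to0$$
at $\Lie\mathscr B$ and at $\Lie\mathscr A$ are the kernel and the cokernel of $\V$ on $N(B)$, respectively. Both have length $\delta(B)$. Moreover, the following are equivalent:\\
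(i) the sequence (\ref{seq}) is Néron exact,\\
(ii) the morphism $\mathscr T\to\mathscr B$ is a closed immersion,\\
(iii) $\delta(B)=0$,\\
(iv) $\partial_B=0$,\\
(v) $\partial_B$ vanishes on some family of curves whose derivatives form a basis of $\Lie\mathscr A$.
\end{theorem}
\begin{proof}
Put $M':=M(B)/M(T)\subseteq M(A)$. As $\V$ is injective on $M(A)$, the snake lemma gives exact sequences
\begin{gather*}
0\to\Lie\mathscr T\to\Lie\mathscr B\to M'/\V M'\to0,\\
0\to\ker(\V|N(B))\to M'/\V M'\to\Lie\mathscr A\to N(B)/\V N(B)\to0.
\end{gather*}
This identifies the two cohomology groups. Their lengths agree because $N(B)$ has finite length by Proposition \ref{finite}.

Clearly (i) implies (ii). If (ii) holds, then $\Lie\mathscr T$ is saturated in $\Lie\mathscr B$. The cohomology at $\Lie\mathscr B$ then vanishes, which gives (iii). If (iii) holds, then $M(B)\to M(A)$ is surjective modulo $\V$. By completeness it is surjective, which is (iv). The implications (iv)$\Rightarrow$(v)$\Rightarrow$(iii) are immediate.

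It remains to deduce (i) from (iii). The map $\mathscr B\to\mathscr A$ is surjective on the Lie algebras of both fibres, so it is smooth. Since $H^1(K,T)=0$ (\cite{Chai}, Lemma 4.3), it is surjective on $\Og_K$-points. Hence it is surjective on $k$-points, and so it is surjective. Its kernel is a smooth separated model of $T$ which inherits the Néron mapping property. Thus the kernel is $\mathscr T$.
\end{proof}

\noindent\textbf{Remark.} By \cite{CLN}, Proposition 4.1.1, the equality of the two lengths is equivalent to Chai's conjecture. We have thus obtained another proof of that theorem of Overkamp and Suzuki \cite{OS}.

\medskip
\noindent\textbf{Example.} Suppose that $\Gamma$ is a $p$-group whose second ramification group is trivial. Then $\m_L$ is free over $\Og_K[\Gamma]$ (\cite{Ko}, Theorem 1.1). The $\V$-adic filtration shows that $X\otimes W(\m_L)$ has no higher cohomology, so
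$$D(T)=H^1(\Gamma,X)\otimes W(k).$$
Thus (\ref{seq}) is Néron exact whenever $H^1(\Gamma,X)=0$. It is also Néron exact, for any $X$, if $\mathscr A_k^0$ is unipotent. Indeed, $\V$ is nilpotent on $D(T)$, and $[a]$ kills $D(T)$ for $a\in\m_K$. Hence $\partial_B$ factors through the Cartier module of $\mathscr A_k$. The operator $\F$ is nilpotent on that module and bijective on $D(T)$, so $\partial_B=0$.

\subsection{Extensions with maximal defect}
To see that all of $D(T)$ is needed, we replace sequences of tori by sequences with Abelian quotient.

\begin{lemma}\label{mimic}
Let $0\to T\to Q\to T'\to0$ be an exact sequence of tori. There is an extension (\ref{seq}), with $A$ an Abelian variety of potentially good reduction, such that $N(B_F)=N(Q_F)$ for every finite separable $F/K$, and such that $J(B)=J(Q)$ and $J(A)=J(T')$.
\end{lemma}
\begin{proof}
Choose a subtorus $S\subseteq Q$ such that $T\times S\to Q$ is an isogeny. Its kernel $\Delta$ embeds into $S[n]=Y\otimes\bmu_n$ for some $n$, where $Y$ is the cocharacter lattice of $S$. Let $\mathscr E$ be an elliptic curve over $\Og_K$ with ordinary special fibre. As $k$ is algebraically closed, we can fix an isomorphism of formal groups $\hat{\mathbf G}_m\cong\hat{\mathscr E}$ over $\Og_K$. Choose an embedding $\bmu_n\to\mathscr E$ which is given by this isomorphism on the $p$-primary part. Let $A_0:=Y\otimes\mathscr E_K$ be the twist of a power of $\mathscr E_K$ by the Galois lattice $Y$. Then $\Delta$ embeds into $A_0$, and we put
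$$B:=(T\times A_0)/\Delta,\qquad A:=A_0/\Delta.$$

Let $L/K$ be any finite Galois extension which splits $Q$. Over $\Og_L$, the same formulae define an extension of an Abelian scheme by a split torus. Its canonical map to the Néron lft-model of $B_L$ is an isomorphism on Lie algebras, since Theorem \ref{criterion} applies with $D(T_L)=0$. It is therefore an isomorphism on formal groups. Write $\Delta^0$ for the $p$-primary part of $\Delta$. The formal groups attached to $B_L$ and $A_L$ are thus $(\hat T\times\hat S)/\Delta^0$ and $\hat S/\Delta^0$, where $\hat T$ and $\hat S$ are the split formal tori over $\Og_L$. These are the formal groups attached to $Q_L$ and $T'_L$. The identifications respect the two sequences, the Galois action, and enlargement of $L$. By Lemma \ref{descent}, we get compatible isomorphisms $M(B_F)\cong M(Q_F)$ and $M(A_F)\cong M(T'_F)$ for all $F$, which respect the connecting maps. Reducing them modulo $\V$ for $F=K$ and $F=K(d)$ shows that the $d$-jumps agree.
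\end{proof}

Let $a(X)$ be the Artin conductor of $X\otimes\Q$, and put
$$b(T):=\frac{a(X)}2-\frac1{[L:K]}\,\ell\Big((X\otimes\Og_L)\big/\Og_L\cdot(X\otimes\Og_L)^\Gamma\Big).$$

\begin{theorem}\label{bound}
Every extension $B$ by $T$ satisfies $\delta(B)\le b(T)$. There is an extension $B$ of an Abelian variety by $T$ with $N(B_F)=D(T_F)$ for all finite separable $F/K$, and it satisfies $\delta(B)=b(T)$. In particular, all extensions of Abelian varieties by $T$ are Néron exact if and only if $D(T)=0$, which happens if and only if $b(T)=0$.
\end{theorem}
\begin{proof}
Tensor the sequence $0\to W(\Og_L)\xrightarrow{\V}W(\Og_L)\to\Og_L\to0$ with $X$ and take cohomology. By Lemma \ref{descent}, we find
$$\ker(\V|D(T))\cong(X\otimes\Og_L)^\Gamma/\Lie\mathscr T .$$
The theorem of Chai, Yu, and de Shalit \cite{CY} says that $\Lie\mathscr T\otimes\Og_L$ has colength $[L:K]\,a(X)/2$ in $X\otimes\Og_L$. Hence $\ker(\V|D(T))$ has length $b(T)$. By Theorem \ref{criterion}, $\delta(B)\le b(T)$, with equality if $N(B)=D(T)$.

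Now embed $T$ into the induced torus $Q:=\Res_{L/K}T_L$. We have $D(Q_F)=0$ by Lemma \ref{h90}, so the connecting map $M((Q/T)_F)\to D(T_F)$ is surjective. Lemma \ref{mimic} provides the required $B$. The last assertion follows from Theorem \ref{criterion}.
\end{proof}

\section{Jacobians of singular curves}
Let $\tilde C$ be a smooth proper curve over $K$, possibly disconnected. Let $\tilde Z\subseteq\tilde C$ be a finite étale closed subscheme, and let $\tilde Z\to Z$ be a surjection of finite étale $K$-schemes. We form the push-out $C:=\tilde C\cup_{\tilde Z}Z$ and assume that it is geometrically connected. Then $B:=\Pic^0_{C/K}$ is an extension of $A:=\Pic^0_{\tilde C/K}$ by a torus $T$ (\cite{BLR}, Chapter 9.2). The curves of \cite{Ov} have $Z=\Spec K$, so they have a rational point.

Let $\tilde{\mathscr C}$ be a proper, flat, and regular model of $\tilde C$. It is cohomologically flat in dimension zero if and only if $H^1(\tilde{\mathscr C},\Og)$ is torsion-free (\cite{Ov}, Proposition 4.6). Restriction to the generic fibre defines a map
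$$\lambda\colon H^1(\tilde{\mathscr C},\Og)\to\Lie\mathscr A\subseteq H^1(\tilde C,\Og),$$
whose kernel is the torsion submodule. By \cite{LLR}, Theorem 3.1, the kernel and the cokernel of $\lambda$ have the same length. Here we apply that theorem to each component of $\tilde C$ over its field of constants, and use that Néron models commute with Weil restriction.

\begin{lemma}\label{image}
The image of $\Lie\mathscr B\to\Lie\mathscr A$ contains the image of $\lambda$. The two images coincide if $C$ has a closed point of degree prime to $p$.
\end{lemma}
\begin{proof}
Write $\Lambda=\Lambda_K$. An element $\xi\in H^1(\tilde{\mathscr C},\Og)$ defines a line bundle on $\tilde{\mathscr C}\otimes\Og_K[x]/(x^2)$ which is trivial modulo $x$. Since $H^2(\tilde{\mathscr C},\Og)=0$, it lifts to all orders. By Grothendieck's existence theorem, it lifts to $\tilde{\mathscr C}\otimes\Og_K[\![x]\!]$. The resulting line bundle on $\tilde C_\Lambda$ is trivial on $\tilde Z_\Lambda$, because $\Pic\Lambda_F=0$ for all $F$. By patching (\cite{Fe}, Théorème 2.2), it is the pull-back of a line bundle on $C_\Lambda$. We tensor the latter with the inverse of its fibre at $x=0$, which does not change its pull-back to $\tilde C_\Lambda$. As $\Spec\Lambda$ is connected, we obtain a point of $B(\Lambda)$ which vanishes at $x=0$. Its derivative lies in $\Lie\mathscr B$ by Lemma \ref{descent}, and it maps to $\lambda(\xi)$.

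Now suppose that $C$ has a closed point of degree $n$ prime to $p$. Let $y\in\Lie\mathscr B$, and choose $\gamma\in M(B)\subseteq B(\Lambda)$ with derivative $y$. The obstruction to representing $\gamma$ by a line bundle lies in the kernel of $H^2(\Lambda,\Gm)\to H^2(C_\Lambda,\Gm)$. Restriction to the closed point and corestriction show that $n$ kills this kernel. Hence $n\gamma$ comes from a line bundle on $C_\Lambda$. Its pull-back to $\tilde C_\Lambda$ extends to a line bundle $\mathscr L$ on the regular scheme $\tilde{\mathscr C}\otimes\Og_K[\![x]\!]$. The fibre $\mathscr L_0$ at $x=0$ is trivial on $\tilde C$. Reducing $\mathscr L\otimes\mathscr L_0^{-1}$ modulo $x^2$, we obtain a class $\xi\in H^1(\tilde{\mathscr C},\Og)$ such that $\lambda(\xi)$ is the image of $ny$. Since $n\in\Og_K^\times$, this proves the lemma.
\end{proof}

\begin{theorem}\label{curves}
For $C$ as above, we have
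$$\delta(\Pic^0_{C/K})\le\ell\big(H^1(\tilde{\mathscr C},\Og)_{\mathrm{tors}}\big).$$
In particular, $0\to T\to\Pic^0_{C/K}\to\Pic^0_{\tilde C/K}\to0$ is Néron exact whenever $\tilde{\mathscr C}$ is cohomologically flat in dimension zero. If $C$ has a closed point of degree prime to $p$, then equality holds, and cohomological flatness is also necessary.
\end{theorem}
\begin{proof}
Combine Lemma \ref{image}, the equality $\ell(\ker\lambda)=\ell(\coker\lambda)$, and Theorem \ref{criterion}.
\end{proof}

\begin{corollary}\label{index}
Suppose that each component of $\tilde C$ has index prime to $p$ over its field of constants. Then the sequence of Theorem \ref{curves} is universally exact, and $J(\Pic^0_{C/K})$ is the union of $J(T)$ and $J(\Pic^0_{\tilde C/K})$.
\end{corollary}
\begin{proof}
The hypothesis persists over each $K(d)$. For each component, the greatest common divisor of the multiplicities in a regular model over its ring of constants divides the index, so it is prime to $p$. By Raynaud's criterion (\cite{Ra}, Théorème 7.2.1), such a model is cohomologically flat. Now apply Theorem \ref{curves} and \cite{Ov}, Proposition 7.2.
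\end{proof}

\noindent\textbf{Remark.} The closed point is needed for the converse in Theorem \ref{curves}. Take a geometrically connected $\tilde C$ whose regular model is not cohomologically flat, and identify two closed points with the same separable residue field $F$. Then $T=\Res_{F/K}\Gm$, and the sequence is Néron exact by Lemma \ref{h90} and Theorem \ref{criterion}.

\section{Preliminaries about permutation lattices}
In this section, $\Gamma$ is any finite $p$-group and lattices are over $\Z_p$. For a subgroup $H$, put $e_H:=|H|^{-1}\sum_{\sigma\in H}\sigma$, and put $e:=e_\Gamma$. We shall use the following facts. Transitive permutation lattices are indecomposable. Permutation lattices have trivial $H^1$. Consequently, extensions between them split, and homomorphisms between their reductions modulo $p$ lift. We also need \emph{Weiss's theorem} (\cite{We}, Theorem 2): if a $\Gamma$-lattice $X$ is free over $\Z_p[H]$ for a normal subgroup $H$, and $X^H$ is a permutation lattice for $\Gamma/H$, then $X$ is a permutation lattice. See \cite{MZ} for a related extension of this theorem.

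\begin{definition}
A \emph{pair} $(X,Y)$ consists of two $\Gamma$-stable lattices which span the same $\Q_p[\Gamma]$-module. Choose a basis $(y_i)$ of $Y$ such that $(p^{n_i}y_i)$ is a basis of $X$. We call the integers $n_i$ the \emph{exponents} of the pair, and put
$$\wt(X,Y):=\sum_ip^{n_i},\qquad\rho(X,Y):=\wt(X,Y)-\wt(X^\Gamma,eY).$$
A pair is \emph{elementary} if it has the form $(p^nP,P)$ for a transitive permutation lattice $P$.
\end{definition}

If $Y$ is replaced by a sublattice of index $p$, then one exponent drops by one and the others are unchanged. This follows by Gaussian elimination on the $y_i$.

\begin{lemma}\label{cyclic}
Suppose that $|\Gamma|=p$. Then $\rho(X,Y)\ge0$. If equality holds, then $(X,Y)$ is a direct sum of elementary pairs.
\end{lemma}
\begin{proof}
Put $Y_n:=Y\cap p^{-n}X$ and $U_n:=Y_n/Y_{n-1}$. The exponents of $(X,Y_n)$ are the numbers $\min(n_i,n)$, so
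$$\wt(X,Y_n)-\wt(X,Y_{n-1})=(p^n-p^{n-1})\dim U_n.$$
Suppose that the $\mathbf F_p[\Gamma]$-module $U_n$ has $b$ Jordan blocks, of which $f$ have size $p$. It embeds into $p^{-n}X/p^{1-n}X$, and the norm $pe$ acts on it with rank $f$. Therefore the exponents of $(X^\Gamma,eY_n)$ are at most $n+1$, and exactly $f$ of them equal $n+1$. The group $eY_n/eY_{n-1}$ is a quotient of the coinvariants of $U_n$, so its order is at most $p^b$. Passing from $eY_n$ to $eY_{n-1}$ in steps of index $p$, we find
\begin{align*}
\wt(X^\Gamma,eY_n)-\wt(X^\Gamma,eY_{n-1})&\le f(p^{n+1}-p^n)+(b-f)(p^n-p^{n-1})\\
&\le(p^n-p^{n-1})\dim U_n.
\end{align*}
Thus $\rho(X,Y_n)$ is non-decreasing in $n$. It equals $\rho(X,Y)$ for $n\gg0$ and $p^n\rho(X,X)$ for $n\ll0$. Letting $n\to-\infty$ proves the inequality.

Suppose that $\rho(X,Y)=0$. Then $\rho(X,Y_n)=0$ for all $n$, and $\rho(X,X)=0$. Every $\Gamma$-lattice is a direct sum of copies of $\Z_p$, $\Z_p[\Gamma]$, and $\Z_p[\zeta_p]$ (\cite{HR}, Theorem 2.6). These contribute $0$, $0$, and $p-1$ to $\rho(X,X)$, so $X$ is a permutation lattice. Moreover, $\rho(X,Y)=\rho(Y^\vee,X^\vee)$, since $(Y^\vee)^\Gamma=(eY)^\vee$ and $e(X^\vee)=(X^\Gamma)^\vee$. Hence both members of any pair with $\rho=0$ are permutation lattices. In particular, this applies to all $Y_n$.

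By induction on the rank, it suffices to split off one elementary pair. After scaling, we may assume that $Y\subseteq X$ and $Y\not\subseteq pX$. We then need a transitive permutation lattice in $Y$ which is a direct summand of $X$.

Suppose first that $pey\notin pX$ for some $y\in Y$. The map $\Z_p[\Gamma]\to X$ given by $y$ is injective modulo $p$, because the norm spans the socle of $\mathbf F_p[\Gamma]$. Its dual is a surjection onto a free module, so the map splits.

Otherwise, $eY\subseteq X^\Gamma$. Since $U_0^\Gamma\ne0$ and $H^1(\Gamma,Y_{-1})=0$, there is $y\in Y^\Gamma$ outside $pX$. It is primitive in each of $X$, $Y$, $X^\Gamma$, and $eY$, and we have $(X/\Z_py)^\Gamma=X^\Gamma/\Z_py$. Dividing by $\Z_py$ thus lowers both weights by $1$. The quotient pair has $\rho=0$, so $X/\Z_py$ is a permutation lattice. Hence $\Z_py$ is a direct summand of the $\Gamma$-module $X$.
\end{proof}

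\begin{proposition}\label{pairs}
The conclusions of Lemma \ref{cyclic} hold for every finite $p$-group $\Gamma$.
\end{proposition}
\begin{proof}
We use induction on $|\Gamma|$, the trivial group being clear. Let $H$ be a normal subgroup of order $p$, and put $(X',Y'):=(X^H,e_HY)$. The induction hypothesis and Lemma \ref{cyclic} give
$$\wt(X^\Gamma,eY)\le\wt(X',Y')\le\wt(X,Y).$$
Suppose that both are equalities. We may assume that $(X,Y)$ is indecomposable. We obtain two decompositions
$$(X',Y')=\bigoplus_n(p^nP_n,P_n),\qquad(X,Y)=(X_t,Y_t)\oplus(X_f,Y_f).$$
The first is $\Gamma$-equivariant, and the $P_n$ are permutation lattices. The second is only $H$-equivariant; $H$ acts trivially on $X_t,Y_t$, while $X_f,Y_f$ are $\Z_p[H]$-free. We claim that one of its two summands is zero.

Filter $Y'/pY'$ by the images of $Y'\cap p^{-n}X'$, and filter $X'/pX'$ by the images of $X'\cap p^nY'$. Multiplication by $p^n$ identifies the $n$-th graded pieces of the two filtrations, and both equal $\bar P_n:=P_n/pP_n$. The second decomposition induces a decomposition $\bar P_n=\bar P_n^t\oplus\bar P_n^f$ of vector spaces. Consider the $\Gamma$-submodules
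$$S:=Y^H/pY'\subseteq Y'/pY',\qquad S':=pe_HX/pX'\subseteq X'/pX'.$$
We have $S=Y_t/pY_t$ and $S'=X_f^H/pX_f^H$. Their graded pieces are therefore the $\bar P_n^t$ and the $\bar P_n^f$, respectively. It follows that these subspaces are $\Gamma$-stable.

The projector of $Y'/pY'=\bigoplus\bar P_n$ onto $S$ along $\bigoplus\bar P_n^f$ is equivariant and preserves the filtration. Lift it block by block to an equivariant map $\varepsilon_1$ with $\varepsilon_1P_n\subseteq\bigoplus_{m\le n}P_m$. In the same way, lift the projector of $X'/pX'$ onto $\bigoplus\bar P_n^t$ along $S'$ to an equivariant map $\varepsilon_2$ with $\varepsilon_2(p^nP_n)\subseteq\bigoplus_{m\ge n}p^mP_m$. Both maps preserve $X'$ and $Y'$, and both induce the projector onto $\bar P_n^t$ along $\bar P_n^f$ on each graded piece. By construction,
$$\varepsilon_1Y'\subseteq Y^H\qquad\text{and}\qquad\varepsilon_2e_HX\subseteq X'.$$
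Hence $\theta:=\varepsilon_1\varepsilon_2e_H$ is an endomorphism of the pair $(X,Y)$. The endomorphism ring of an indecomposable pair is a local finite $\Z_p$-algebra, so $\theta$ is invertible or topologically nilpotent. In the first case, $H$ acts trivially, and we conclude by induction. In the second case, all $\bar P_n^t$ vanish, so $X$ and $Y$ are $\Z_p[H]$-free.

In that case $X^H=X'$ and $Y^H=pY'$ are permutation lattices. By Weiss's theorem, $X=\bigoplus X_j$ and $Y=\bigoplus Y_i$ are sums of transitive permutation lattices. Scale the pair so that its largest exponent is $0$. Then the largest exponent of $(X',Y')$ is $1$, so the inclusion $Y^H\to X^H$ is the identity on the common non-zero summand $pP_1$. The lattices $Y_i^H$ and $X_j^H$ are indecomposable. By the Krull--Schmidt theorem, some component $Y_i^H\to X_j^H$ of the inclusion is an isomorphism. Since $Y_i$ and $X_j$ are $\Z_p[H]$-free, they have the same rank, and $Y_i/pY_i\to X_j/pX_j$ is injective on $H$-invariants. It is therefore injective, and $Y_i\to X_j$ is an isomorphism. Thus $(Y_i,Y_i)$ is a direct summand of $(X,Y)$, and hence equal to it.
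\end{proof}

\section{Tori whose extensions are universally exact}
We return to the torus $T$. The link with the previous section is provided by the leading terms of invariant Witt vectors.

\begin{lemma}\label{leading}
Suppose that $\Gamma$ is a $p$-group and that $D(T(d))=0$ for all $d$ prime to $p$. Then the lattice $X_p:=X\otimes\Z_p$ satisfies $\rk X\le\wt(X_p^\Gamma,eX_p)$.
\end{lemma}
\begin{proof}
Put $q:=|\Gamma|$, and normalize the valuation by $v(\pi_K)=1$. For $0\le a<q$, let $E_a\subseteq X\otimes k$ be the space of reductions of $\pi_L^{-a}y$, where $y$ runs through $(X\otimes\m_L^a)^\Gamma$. These spaces are the graded pieces of a filtration of $(X\otimes\Og_L)^\Gamma\otimes_{\Og_K}k$, so
$$\sum_a\dim_kE_a=\rk X.$$
Let $p^m$ be the denominator of $s:=a/q$. We claim that $E_a$ lies in the image of $(X_p^\Gamma\cap p^meX_p)\otimes_{\Z_p} W(k)$ in $X\otimes k$. If $m_1,\dots,m_r$ are the exponents of $(X_p^\Gamma,eX_p)$, this image has dimension $\#\{i:m_i\ge m\}$. We have $1\le p^{m_i}\le q$, so exactly $p^{m_i}$ of the fractions $a/q$ have denominator dividing $p^{m_i}$. Summing over $a$, we see that the claim implies the lemma.

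To prove the claim, let $y\in(X\otimes\m_L^a)^\Gamma$, and define $n$ by $p^n=pq^2$. Choose $d$ and $c\in\Og_{K(d)}$ such that
$$s-\frac1{qp^n}<v(c)\le s.$$
The field $L':=L\otimes_KK(d)$ has Galois group $\Gamma\times\bmu_d$ over $K$. Since $D(T(d))=0$, the vector $c^{-1}y$ is the zeroth component of a $\Gamma$-invariant element of $X\otimes W(\Og_{L'})$. Multiply this element by $[c]$ and average over $\bmu_d$. We obtain $w\in(X\otimes W(\Og_L))^\Gamma$ with zeroth component $y$. In a basis of $X$, the $i$-th Witt components of $w$ have valuation at least $p^iv(c)$. These valuations lie in $\frac1q\Z$, so they are at least $p^is$ for $i<n$. Thus the truncation of $w$ has the form $[\pi_L^a]w'$ with $w'\in X\otimes W_n(\Og_L)$.

Let $\bar w\in X\otimes W_n(k)$ be the reduction of $w'$. It is $\Gamma$-invariant, because $\sigma\pi_L/\pi_L\equiv1$ modulo $\m_L$ for all $\sigma\in\Gamma$. Let $\eta\colon X_p\to\Z_p$ be an invariant linear form. Then $[\pi_L^a]\eta(w')$ has components in $K$. For $i<m$, the number $p^is$ is not an integer, so the $i$-th component of $\eta(w')$ is not a unit. Therefore
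$$\eta(\bar w)\in p^mW_n(k).$$
Lift $\bar w$ to $\tilde w\in X\otimes W(k)$, and put $\xi:=e\tilde w$. As $\tilde w$ is invariant modulo $p^n$, we have $\xi\equiv\tilde w$ modulo $pq$. Hence $\xi\in X_p^\Gamma\otimes_{\Z_p} W(k)$, and $\eta(\xi)\in p^mW(k)$ for all $\eta$. The invariant linear forms make up the dual lattice of $eX_p$, so $\xi\in p^meX_p\otimes_{\Z_p} W(k)$. Finally, $\xi$ and $\pi_L^{-a}y$ have the same reduction in $X\otimes k$. This proves the claim.
\end{proof}

\begin{theorem}\label{tori}
For a torus $T$ over $K$, the following are equivalent:\\
(i) every extension of a semiabelian variety by $T$ is universally exact,\\
(ii) every extension of an Abelian variety by $T$ is universally exact,\\
(iii) $X\otimes\Z_p$ is a permutation lattice for the wild inertia subgroup $P\subseteq\Gamma$.
\end{theorem}
\begin{proof}
Condition (iii) is unaffected by tame base change, so it implies (i) by Lemma \ref{h90} and Theorem \ref{criterion}. Clearly (i) implies (ii). If (ii) holds, the extension from Theorem \ref{bound} shows that $D(T(d))=0$ for all $d$. We may replace $K$ by its tame extension $L^P$, so that $\Gamma=P$. Lemma \ref{leading} then says that $\rho(X_p,X_p)\le0$. By Proposition \ref{pairs}, the pair $(X_p,X_p)$ is a sum of elementary pairs, which gives (iii).
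\end{proof}

\noindent\textbf{Remark.} Néron exactness over $K$ alone does not imply (iii). Let $K$ have characteristic $p$, and let $L$ be the splitting field of $z^{p^2}-z-\pi_K^{-1}$. Then $\Gamma\cong(\Z/p\Z)^2$, and its second ramification group is trivial. Let $X$ be a second syzygy of the $\Gamma$-module $\Z$. Then $H^1(\Gamma,X)=\hat H^{-1}(\Gamma,\Z)=0$, so all extensions by $T$ are Néron exact by the example after Theorem \ref{criterion}. But $\hat H^{-1}(\Gamma,X)=H_2(\Gamma,\Z)\neq0$, so $X\otimes\Z_p$ is not a permutation lattice.

\section{Applications to jumps}
\subsection{Additivity modulo distribution relations}
We now regard $J(G)$ as an element of the free Abelian group on the set $\R/\Z$. Let $\tau$ denote multiplication by $p$ on $\R/\Z$. We need a statement of Livšic type, which we prove by the usual transfer operator method.

\begin{lemma}\label{livsic}
Let $f\colon\R/\Z\to\Z$ be locally constant outside a finite set $\Sigma$. Suppose that the sum of $f$ over every periodic orbit of $\tau$ is zero. Then $f=h-h\circ\tau$ almost everywhere, for some step function $h\colon\R/\Z\to\Z$.
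\end{lemma}
\begin{proof}
Put $S_n:=\sum_{i<n}f\circ\tau^i$. For $s\in[a/p^n,(a+1)/p^n)$ with $0\le a<p^n$, the point $s':=a/(p^n-1)$ satisfies $S_n(s')=0$ and $|s-s'|\le p^{-n}$. We have $f(\tau^is)=f(\tau^is')$ unless $\tau^is$ lies within $p^{i-n}$ of $\Sigma$. This happens on a set of measure at most $2|\Sigma|p^{i-n}$. Since $\sum_{i<n}p^{(i-n)/2}$ is bounded, the functions $S_n$ are bounded in $L^2$. In particular, $f$ has mean zero.

Define $(\mathcal Lu)(s):=p^{-1}\sum_{\tau s'=s}u(s')$. This operator is adjoint to $u\mapsto u\circ\tau$, it satisfies $\mathcal L(u\circ\tau)=u$, and it multiplies the total variation by at most $1/p$. Hence $h:=-\sum_{i\ge1}\mathcal L^if$ has bounded variation, and $u:=f-h+h\circ\tau$ satisfies $\mathcal Lu=0$. The functions $u\circ\tau^i$ are then pairwise orthogonal, so
$$n\|u\|_2^2=\|S_n-h+h\circ\tau^n\|_2^2.$$
The right-hand side is bounded, and thus $u=0$ almost everywhere. It follows that $\exp(2\pi\sqrt{-1}\,h)$ is $\tau$-invariant, and so it is constant almost everywhere by ergodicity. After subtracting a constant, $h$ takes integer values almost everywhere. As it has bounded variation, it agrees almost everywhere with a step function.
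\end{proof}

\begin{theorem}\label{jumps}
Let $0\to T\to B\to A\to0$ be any exact sequence of semiabelian varieties in which $T$ is a torus. There is a finitely supported function $\nu\colon\R/\Z\to\Z$ such that
$$J(B)-J(T)-J(A)=\sum_x\nu(x)\Big([x]-\sum_{py=x}[y]\Big).$$
\end{theorem}
\begin{proof}
Fix $d$ prime to $p$ and $\pi_d\in K(d)$ with $\pi_d^d=\pi_K$. For $\zeta\in\bmu_d$, let $\sigma_\zeta$ be the automorphism with $\sigma_\zeta\pi_d=\zeta\pi_d$. For a semiabelian variety $G$, we have
$$M(G(d))=\bigoplus_{a\in\Z/d\Z}M_a(G),$$
where $\sigma_\zeta$ acts on $M_a(G)$ as $[\zeta^{-a}]$. The operator $\V$ maps $M_{pa}(G)$ into $M_a(G)$, and the cokernel is the corresponding eigenspace $\Lie_a(G)$ of $\Lie\mathscr G(d)$. In particular, $\Lie_0(G)=\Lie\mathscr G$ by Lemma \ref{descent}.

Choose a basis of $\Lie\mathscr G(d)$ consisting of vectors $y_i\in\Lie_{a_i}(G)$, with $0\le a_i<d$. The vectors $\pi_d^{a_i}y_i$ form a basis of $\Lie\mathscr G$, so the $a_i$ are the $d$-jumps. For $0\le a<d$, the lattice
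$$\pi_d^a\Lie_a(G)=\Lie G\cap\pi_d^a\Lie\mathscr G(d)$$
has colength $m_G(a/d):=\#\{i:a_i<a\}$ in $\Lie\mathscr G$. This lattice depends only on $a/d$, because $\Lie\mathscr G(d)$ consists of the invariants in $\Lie\mathscr G(dd')$ for $p\nmid d'$. Letting $d$ grow, we see that $m_G(s)$ is the number of jumps less than $s$, for every $s\in\Z_{(p)}\cap[0,1)$ which is not a jump.

Put $f:=m_B-m_T-m_A$. This function extends to $\R/\Z$ in such a way that it is locally constant outside a finite set. The difference of its right and left limits at $x$ is the coefficient of $[x]$ in $J(B)-J(T)-J(A)$. For $x=0$, this uses $\dim B=\dim T+\dim A$.

Let $N_a$ be the cokernel of $M_a(B)\to M_a(A)$. It is a summand of $N(B(d))$, so it has finite length. As in the proof of Theorem \ref{criterion}, the cohomology groups of
$$0\to\Lie_a(T)\to\Lie_a(B)\to\Lie_a(A)\to0$$
are the kernel and the cokernel of $\V\colon N_{pa}\to N_a$. Thus this complex has Euler characteristic $\ell(N_a)-\ell(N_{pa})$, which is zero for $a=0$. Multiplication by $\pi_d^a$ embeds it into the complex for $a=0$. Comparing Euler characteristics gives
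$$f(a/d)=\ell(N_a)-\ell(N_{pa}).$$
Every periodic point of $\tau$ has the form $a/d$, so $f$ sums to zero over each periodic orbit. Write $f=h-h\circ\tau$ as in Lemma \ref{livsic}, and let $\nu(x)$ be the difference of the right and left limits of $h$ at $x$. The corresponding difference for $f$ at $y$ is $\nu(y)-\nu(py)$, which is the formula of the theorem.
\end{proof}

\subsection{An example of non-additivity}
Let $p=2$, let $L/K$ be a Galois extension with group $(\Z/2\Z)^2$, and let $L_0$ be a quadratic subextension. Put
$$Q:=(\Res_{L/K}\Gm)/(\Res_{L_0/K}\Gm).$$
The torus induced along an extension of degree $n$ has jumps $0,1/n,\dots,(n-1)/n$ (\cite{Ov}, Corollary 2.6). Sequences with induced kernel are universally exact, so $J(Q)=[1/4]+[3/4]$. The rational cocharacter module of $Q$ is a sum of two non-trivial characters. Hence there is an exact sequence $0\to T\to Q\to T'\to0$ in which $T$ and $T'$ are non-split of dimension one. Each of them has the form $(\Res_{F/K}\Gm)/\Gm$ for a quadratic extension $F$, so each has the single jump $1/2$. Lemma \ref{mimic} yields an extension $B$ of an elliptic curve $A$ by $T$ with
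$$J(B)=[1/4]+[3/4],\qquad J(T)=J(A)=[1/2].$$
Theorem \ref{jumps} holds here with $\nu(0)=1$ and $\nu(1/2)=-1$.

This $B$ is a Jacobian. Let $F$ be the quadratic splitting field of $T$, with non-trivial automorphism $\sigma$. By the Barsotti--Weil formula, $B$ corresponds to a point $u\in A^\vee(F)$ with $\sigma u=-u$, and $u\ne0$ because $B$ is not $T\times A$. The cocycle $\sigma\mapsto u$ defines a torsor $\tilde C$ under $A^\vee$, with a point $z\in\tilde C(F)$ such that $\sigma z-z=u$. Contract the closed point $\{z,\sigma z\}$ to a rational point. The Jacobian of the resulting curve $C$ is the extension of $A$ by $T$ with class $\pm u$, so $\Pic^0_{C/K}\cong B$. Thus the jumps of the Jacobian of a curve with one push-out singularity need not be those of its toric and Abelian parts. By Corollary \ref{index}, the index of $\tilde C$ is two.

\medskip
\noindent\textbf{Remark.} For a torus which satisfies condition (iii) of Theorem \ref{tori}, jumps are additive in all extensions. We do not know whether this additivity alone implies (iii). We have also not treated imperfect residue fields. There the equality of lengths in Theorem \ref{criterion} can fail, by the counterexample to Chai's conjecture in \cite{OS}.

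\end{document}
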